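\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\MSO}{\mathrm{MSO}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Witt}{Witt}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
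\newtheorem{mydef}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Manifold models for flag varieties of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag variety $X/T$ of a $p$-compact group is the $p$-complete counterpart of the flag manifold of a compact Lie group. Bauer and Castellana asked whether it is the $p$-completion of a closed manifold, and whether that manifold bounds. In this article, we answer both questions for all connected $p$-compact groups. A manifold exists unless the Weyl group is, up to cyclic factors of odd order, one of twelve explicit groups. It can be chosen to be an oriented boundary precisely when the Weyl group contains a reflection of order two. The obstructions are arithmetic: a manifold makes the Weyl group into a finite scheme over $\Q$, and in the absence of reflections of order two, the trace form of this scheme computes the intersection form.
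\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article determines which flag varieties of $p$-compact groups come from manifolds. We view a manifold with $p$-completion $X/T$ as a way of defining the Weyl group $W$ over $\Q$, and we read off its intersection form from the resulting Galois action on $W$. Combining this with surgery theory, we show that these flag varieties:

\begin{itemize}
\item are $p$-completions of closed smooth manifolds, apart from an explicit list of exceptions for which not even a topological manifold exists (Th.~\ref{thmA}).
\item come from oriented boundaries exactly when $W$ contains a reflection of order two (Th.~\ref{thmB}).
\item can come from smooth manifolds without coming from K\"ahler manifolds (Th.~\ref{thmC}).
\end{itemize}

\subsection*{Motivation}

A \emph{$p$-compact group}, in the sense of Dwyer--Wilkerson \cite{DW94}, is a loop space $X=\Omega BX$ with finite mod $p$ cohomology and with $BX$ $p$-complete. A connected $p$-compact group has a maximal torus $T$ and a Weyl group $W$, which is a reflection group over $\Z_p$. Besides the completions of compact Lie groups, there are \emph{exotic} examples, whose Weyl groups are complex reflection groups with irrational characters. Although their definition involves no geometry, all of these objects turn out to be manifolds.

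\begin{theoremnonum}[Bauer--Kitchloo--Notbohm--Pedersen \cite{BKNP04}, Bauer--Pedersen \cite{BP06}]
Every finite loop space is homotopy equivalent to a closed smooth parallelisable manifold, and every $p$-compact group is the $p$-completion of such a manifold.
\end{theoremnonum}

The next space to consider is the \emph{flag variety} $X/T$, the fibre of $BT\to BX$. It satisfies Poincar\'e duality in dimension $2N$, where $N$ is the number of reflections in $W$. For a Lie group it is the completion of a projective manifold, which is a framed boundary by Pittie--Smith \cite{PS75}. Bauer--Castellana proved a $p$-adic version of the latter fact for $p$-compact groups, and ended their paper \cite{BC06} with the following questions. Is there a manifold $M$ whose $p$-completion is $X/T$? Is $M$ a boundary? Can $M$ be given a complex structure?

Let us call a closed topological $2N$-manifold $M$ a \emph{model} of $X/T$ if there is a map $M\to X/T$ inducing an isomorphism on mod $p$ homology. Models are orientable. Conversely, every closed orientable manifold with $p$-completion $X/T$ is a model.

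The following example shows what can go wrong. For $p\equiv 1$ modulo $3$, there is a $p$-compact group whose Weyl group is the Shephard--Todd group $G_4\cong\SL_2(\F_3)$. Its flag variety has dimension $16$, and the rational cohomology of a model has to be a $\Q$-form of
\[\Q_p[x,y]/(x^4+8xy^3,\ x^6-20x^3y^3-8y^6).\]
For the evident $\Q$-form, the intersection pairing in the basis $x^3y$, $y^4$, $x^2y^2$, $xy^3$ is a multiple of
\[\begin{pmatrix}-16&2\\2&-7\end{pmatrix}\oplus\begin{pmatrix}0&2\\2&0\end{pmatrix}.\]
The determinant is $-3$ times a square, so this pairing does not come from a unimodular lattice. There are many other $\Q$-forms, and since $-3$ is a square in $\Q_p$, one might hope that one of them does better. We will see that none does.

\subsection*{Main results}

Throughout, $X$ is a connected $p$-compact group and $G_i$ denotes the $i$th group in the list of Shephard--Todd. Our first theorem answers the first question.

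\begin{theoremalph}\label{thmA}
Let $W'$ be the reflection group obtained from $W$ by deleting all irreducible factors which are cyclic of odd order. If $W'$ is one of the twelve groups
\[G_4,\quad G_{25},\quad G_4\times G_{25},\quad G_i,\quad G_4\times G_i,\quad G_{25}\times G_i\qquad (i=16,18,20),\]
then $X/T$ has no model. In all other cases, $X/T$ has a simply connected smooth model.
\end{theoremalph}

In particular, exactly five Weyl groups of simple $p$-compact groups are obstructed, and the corresponding flag varieties have dimensions $16$, $48$, $80$, $96$, and $176$. The flag variety of the exotic $2$-compact group $\mathrm{DI}(4)$ is the $2$-completion of a smooth $42$-manifold. The theorem also shows that $X/T\times X/T$ always has a model, even when $X/T$ does not.

The answer to the second question needs no list.

\begin{theoremalph}\label{thmB}
The following are equivalent:
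\begin{enumerate}
\item $W$ contains a reflection of order two.
\item $X/T$ has a simply connected smooth model which is a framed boundary.
\item $X/T$ has a model which is an oriented boundary.
\end{enumerate}
If these conditions fail, then every model of $X/T$ has nonzero signature.
\end{theoremalph}

For instance, the flag varieties of types $G_5$ and $G_{32}$ have smooth models, but none of these is stably parallelisable. The same signature restricts their complex geometry.

\begin{theoremalph}\label{thmC}
Suppose that $W$ contains no reflection of order two. Then $X/T$ has a K\"ahler model if and only if $W$ is abelian.
\end{theoremalph}

Ths.~\ref{thmA} and \ref{thmC} are all that we prove about the third question. We do not decide whether the models constructed below admit complex structures.

\subsection*{Related work}

The closest results are those of \cite{BKNP04,BP06} on the space $X$ itself, and those of Bauer \cite{Bau04} and Bauer--Castellana \cite{BC06} on the stable homotopy type of $X/T$. We use the latter to split off the top cell. The conditions for a rational homotopy type to contain a closed manifold are due to Sullivan \cite{Sul77} and Barge \cite{Bar76}, and our treatment of the primes different from $p$ follows theirs.

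Marin--Michel \cite{MM10} proved that the invariants of a complex reflection group can be defined over $\Q$. We need $\Q$-forms with prescribed behaviour at $p$ and with a rational reflection, so we construct these separately. The comparison between the duality pairing of a complete intersection and a trace form on a nearby fibre goes back to Scheja--Storch \cite{SS75} and Eisenbud--Levine \cite{EL77}; see Kass--Wickelgren \cite{KW19} for general fields. Knight--Swaminathan--Tseng \cite{KST21} computed such forms for quotients by ordinary Weyl groups. What we add is their dependence on the $\Q$-form for exotic groups, and its topological consequences.

\subsection*{Outline}

In \S\ref{sec1}, we attach a rational form of $W$ to each model (Pr.~\ref{modeltoform}) and compute the intersection form of a rational form (Prs.~\ref{hyperbolic} and \ref{traceform}).

In \S\ref{sec2}, we decide when this intersection form can come from a unimodular lattice. The obstructions are found in \S\ref{sec21}, and the remaining groups are treated in \S\ref{sec22}.

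In \S\ref{sec3}, we glue a rational form to $X/T$ (Pr.~\ref{localspace}) and use surgery to turn the result into a manifold (Prs.~\ref{framedmodel} and \ref{signaturemodel}). Ths.~\ref{thmA}--\ref{thmC} are proved in \S\ref{sec34}.

In \S\ref{appendix}, we construct rational forms for all $p$-adic reflection groups.

\subsection*{Notation}

Fix an embedding $\Qbar\subseteq\Qbar_p$ and write $\Gamma=\Gal(\Qbar/\Q)$. A \emph{reflection} is a linear automorphism of finite order whose fixed space is a hyperplane. We refer to \cite{LT09} for standard facts on reflection groups, including the structure of the groups $G_i$.

Write $\Witt(\Q)$ for the Witt ring, $I$ for its ideal of forms of even rank, and $m$ for the class $m\langle1\rangle$. We use the following classical facts; see \cite{Lam05,MH73}.
\begin{enumerate}
\item[(W1)] A unimodular symmetric form over $\Z$ of signature $m$ has class $m$ in $\Witt(\Q)$.
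\item[(W2)] If $a\neq0$ is a sum of two squares, then $2\langle a\rangle=2$. If $a>0$, then $4\langle a\rangle=4$. In particular, $4\Z$ is an ideal of $\Witt(\Q)$.
\item[(W3)] The signed discriminant $d$ identifies $I/I^2$ with $\Q^\times/\Q^{\times2}$. The Clifford invariant embeds $I^2/I^3$ in the Brauer group of $\Q$, and it sends a product $qq'$ with $q,q'\in I$ to the quaternion algebra $(d(q),d(q'))$. Finally, $I^3=8\Z$.
\end{enumerate}

\section{Rational forms of the Weyl group}\label{sec1}

The goal of this section is to express the intersection form of a model in terms of the Weyl group.

\subsection{Flag varieties and coinvariant algebras}

Passing to the universal cover of $X$ changes neither $X/T$ nor $W$, so we assume that $X$ is simply connected. Then $W$ acts on $V=\pi_2(BT)\otimes\Q$ as a reflection group over $\Q_p$, with $V^W=0$.

For a reflecting hyperplane $H$, let $e_H$ be the order of its pointwise stabiliser and let $\alpha_H\in V^\ast$ be an equation for $H$. Let $a_H\in V$ be a \emph{root}, meaning a generator of the image of $s-1$ for a reflection $s$ fixing $H$. Set
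\[J=\prod_H\alpha_H^{e_H-1},\qquad N=\deg J=\sum_H(e_H-1).\]
The group $W$ acts on $J$ through a character, and $J$ divides every polynomial on which $W$ acts through that character. The invariant ring $\Q_p[V]^W$ is polynomial on homogeneous elements $f_1,\dots,f_r$, whose degrees satisfy $\prod d_i=|W|$. The \emph{coinvariant algebra}
\[A=\Q_p[V]/(f_1,\dots,f_r),\]
graded by polynomial degree, is a Poincar\'e duality algebra with Hilbert series $\prod(1+t+\dots+t^{d_i-1})$. Its top component $A_N$ is spanned by $J$.

Here is what we need to know about $X/T$.

\begin{theorem}\label{known}
The space $X/T$ is simply connected and has the following properties:
\begin{enumerate}
\item There are identifications $H^\ast(BX;\Z_p)\otimes\Q=\Q_p[V]^W$ and $H^{2\ast}(X/T;\Z_p)\otimes\Q=A$.
\item The ring $H^\ast(X/T;\Z_p)$ is torsion-free and even. If $p\nmid|W|$, it is generated in degree two.
\item The ring $H^\ast(X/T;\F_p)$ satisfies Poincar\'e duality in dimension $2N$, and the top cell splits off the $p$-completed suspension spectrum of $X/T$.
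\end{enumerate}
\end{theorem}

Part 1 is from \cite[Th.~9.7]{DW94}, and part 2 follows from the classification \cite{AGMV08,AG09}. Part 3 follows from the duality theorem of \cite{Bau04}, which identifies $\Sigma^\infty_+X/T$ with the $2N$-fold suspension of its dual after $p$-completion; see also \cite{BC06}.

The algebra $A$ remembers the roots.

\begin{lemma}\label{volume}
There is a constant $c\neq0$ such that $x^N=c\prod_Hx(a_H)^{e_H-1}\cdot J$ in $A_N$ for all $x\in V^\ast$.
\end{lemma}

\begin{proof}
Write $x^N=F(x)J$. The polynomial $F$ has degree $N$, and it is nonzero because $N$th powers span $A_N$. Let $s$ generate the stabiliser of $H$, with $s\alpha_H=\zeta\alpha_H$. Then $sJ=\zeta^{e_H-1}J$, so $F(sx)=\zeta^{e_H-1}F(x)$. Hence $x(a_H)^{e_H-1}$ divides $F$. Distinct hyperplanes have nonproportional roots, so we conclude by comparing degrees.
\end{proof}

\begin{remark}\label{summands}
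Suppose that $V=V'\oplus V''$ and that each root lies in $V'$ or in $V''$. A reflection with root $a'\in V'$ sends a root $a''\in V''$ to a root $a''+ca'$, which forces $c=0$. As the roots span $V$, both summands are $W$-stable. Thus the root lines determine the decomposition of $V$ into irreducible summands. Moreover, a linear automorphism preserving every root line is a scalar on each irreducible summand, as one sees by considering its eigenspaces.
\end{remark}

\subsection{From manifolds to rational forms}

\begin{mydef}
A \emph{rational form} of $W$ is a $\Q$-subspace $V_0\subseteq V$ with $V_0\otimes\Q_p=V$, such that $W$ lies in $\GL(V_0\otimes\Qbar)$ and is stable under $\Gamma$. An element of $W$ is \emph{rational} if it is fixed by $\Gamma$.
\end{mydef}

Given a rational form, Galois descent allows us to choose the $f_i$ in $\Q[V_0]$. We obtain a $\Q$-form
\[A^0=\Q[V_0]/(f_1,\dots,f_r)\]
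of $A$. If $N$ is even, write $q(V_0)\in\Witt(\Q)$ for the class of the pairing $A^0_{N/2}\times A^0_{N/2}\to A^0_N\cong\Q$. It is well defined up to multiplication by $\langle c\rangle$ with $c\in\Q^\times$.

\begin{prop}\label{modeltoform}
If $M$ is a model of $X/T$, then $V_0=H_2(M;\Q)$ is a rational form of $W$ and $H^{2\ast}(M;\Q)\cong A^0$. In particular, if $N$ is even, then $q(V_0)=\langle c\rangle m$, where $c\in\Q^\times$ and $m$ is the signature of $M$.
\end{prop}

\begin{proof}
A mod $p$ homology equivalence induces an isomorphism on cohomology with coefficients in $\Z_p$, so $H^\ast(M;\Q)\otimes\Q_p\cong A$. Hence $V_0$ is a $\Q$-structure on $V$ for which the ideal $(f_1,\dots,f_r)$ is defined over $\Q$, and the quotient over $\Q$ is $H^\ast(M;\Q)$.

Extend scalars to $\Qbar_p$ and let $\sigma$ be any automorphism of this field. The reflection groups $W$ and $\sigma(W)$ have the same coinvariant algebra. By Lm.~\ref{volume}, they have the same root lines, with the same numbers $e_H$. By Rmk.~\ref{summands}, they also have the same irreducible summands.

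Let $G$ be the group generated by $W$ and $\sigma(W)$. It permutes the root lines, and the kernel of this action consists of scalars on each summand. The determinant of $G$ on each summand has finite image, so this kernel is finite. Hence $G$ is finite. Two reflections in a finite group with the same root line and the same eigenvalue are equal, since their ratio is unipotent. Therefore $\sigma(W)=W$.

It follows that the matrix entries of $W$ have finitely many conjugates, so they are algebraic, and that $W$ is $\Gamma$-stable. The last assertion follows from (W1).
\end{proof}

\subsection{The intersection form of a rational form}

There are two cases, which behave in opposite ways.

\begin{prop}\label{hyperbolic}
If $N$ is even and $W$ contains a rational reflection of order two, then $q(V_0)=0$.
\end{prop}

\begin{proof}
This reflection acts on $A^0$ by an involution which is $-1$ on $A^0_N$. Hence $A^0_{N/2}$ is the sum of two totally isotropic eigenspaces.
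\end{proof}

\begin{mydef}
We say that $W$ has \emph{odd type} if it contains no reflection of order two. Equivalently, every $e_H$ is odd, and in this case $N$ is even.

For a finite $\Gamma$-set $S$, let $\tau(S)\in\Witt(\Q)$ be the class of the trace form $(a,b)\mapsto\Tr(ab)$ of the corresponding \'etale $\Q$-algebra.
\end{mydef}

The function $\tau$ takes disjoint unions to sums and products to products. The signature of $\tau(S)$ is the number of points fixed by a complex conjugation. The determinant of the trace form is the square class corresponding to the sign character of the action of $\Gamma$ on $S$. A pair of points conjugate over $\Q(\sqrt\delta)$ has $\tau=\langle2,2\delta\rangle$.

\begin{prop}\label{traceform}
Let $W$ have odd type and let $V_0$ be a rational form. Then $q(V_0)=\tau(W)$ for a suitable identification $A^0_N\cong\Q$.
\end{prop}

\begin{proof}
The line spanned by $Q=\prod\alpha_H^{(e_H-1)/2}$ is $\Gamma$-stable. After rescaling, we may therefore assume that $Q\in\Q[V_0]$ and $J=Q^2$. Choose $v\in V_0$ lying on no reflecting hyperplane and set
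\[E=\Q[V_0]/(f_1-f_1(v),\dots,f_r-f_r(v)).\]
Let $F_i\subseteq E$ be the image of the polynomials of degree at most $i$. As $\Q[V_0]$ is a graded free module over $\Q[f_1,\dots,f_r]$, the associated graded ring of $E$ is $A^0$. In particular, $E$ has dimension $|W|$, so it is the ring of functions on the free orbit $Wv$. Since $v$ is rational, this orbit is isomorphic to $W$ as a $\Gamma$-set.

Consider the linear functional on $E$ given by
\[\phi(b)=\Tr_{E/\Q}(b/J)=\sum_{w\in W}\frac{b(wv)}{J(wv)}.\]
For a polynomial $b$, the function $u\mapsto J(u)\sum_wb(wu)/J(wu)$ is a polynomial of degree at most $\deg b$. The group $W$ acts on it as it does on $J$, so it is divisible by $J$. Hence $\phi$ vanishes on $F_{N-1}$. As $\phi(J)=|W|$, it induces an isomorphism $A^0_N\cong\Q$.

The form $(a,b)\mapsto\phi(ab)$ on $E$ is isometric to the trace form, by $b\mapsto b/Q$. The subspace $F_{N/2-1}$ is orthogonal to $F_{N/2}$. Their dimensions add up to $|W|$ by Poincar\'e duality in $A^0$, so $F_{N/2-1}$ is totally isotropic with orthogonal complement $F_{N/2}$. The trace form is therefore Witt equivalent to the induced form on $F_{N/2}/F_{N/2-1}=A^0_{N/2}$, which represents $q(V_0)$.
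\end{proof}

\begin{cor}\label{signature}
If $W$ has odd type, then the signature of $q(V_0)$ is, up to sign, the order of a subgroup of $W$. In particular, every model of $X/T$ has nonzero signature.
\end{cor}

\begin{proof}
The elements of $W$ fixed by a complex conjugation form a subgroup. Now apply Prs.~\ref{traceform} and \ref{modeltoform}.
\end{proof}

\section{Trace forms in odd type}\label{sec2}

The irreducible reflection groups of odd type are the cyclic groups of odd order and the following seven groups, all of which have order divisible by $8$:
\begin{gather*}
G_4\cong\SL_2(\F_3),\qquad G_5\cong\mu_3\times\SL_2(\F_3),\qquad G_{25}\cong3^{1+2}\rtimes\SL_2(\F_3),\\
G_{16}\cong\mu_5\times\SL_2(\F_5),\qquad G_{18}\cong\mu_{15}\times\SL_2(\F_5),\qquad G_{20}\cong\mu_3\times\SL_2(\F_5),\\
G_{32}\cong\mu_3\times\Sp_4(\F_3).
\end{gather*}
In this section, we find the products of such groups for which $\tau(W)$ can be a scalar multiple of an integer.

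\subsection{Discriminants and obstructions}\label{sec21}

For five of these groups, the discriminant is independent of the rational form.

\begin{prop}\label{discriminant}
For every rational form of $W$, we have
\[d(\tau(W))=\begin{cases}-3&\text{if }W=G_4\text{ or }G_{25},\\ 5&\text{if }W=G_{16},\,G_{18},\text{ or }G_{20}.\end{cases}\]
\end{prop}

\begin{proof}
As $4$ divides $|W|$, the signed discriminant is the determinant. We must therefore compute the sign of the permutation of $W$ induced by an element $\sigma\in\Gamma$. This permutation is a group automorphism.

Let $O$ be the largest normal subgroup of $W$ of odd order. Then $\overline W=W/O$ is $\SL_2(\F_3)$ in the first case and $\SL_2(\F_5)$ in the second. Choose coset representatives to identify the set $W$ with $\overline W\times O$. Then $\sigma$ takes the form $(x,o)\mapsto(\sigma x,u_x\sigma(o))$ with $u_x\in O$. Translations of $O$ have odd order, so they are even, and
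\[\sgn(\sigma|W)=\sgn(\sigma|\overline W)^{|O|}\cdot\sgn(\sigma|O)^{|\overline W|}=\sgn(\sigma|\overline W).\]

The group $\overline W$ is generated by elements of odd order, so its inner automorphisms are even permutations. They have index two among all automorphisms. The other coset contains the involution given by conjugation with $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ over $\F_3$, or with $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ over $\F_5$. These involutions fix $2$ of $24$ elements and $6$ of $120$ elements, so they are products of $11$ and $57$ transpositions, respectively. Hence $\sigma$ is odd on $W$ if and only if it is outer on $\overline W$.

An automorphism of $\SL_2(\F_3)$ is outer if and only if it acts nontrivially on the abelianisation. For $G_4$ and $G_{25}$, the determinant identifies this abelianisation $\Gamma$-equivariantly with $\mu_3$. Thus $\sigma$ is outer if and only if it moves $\sqrt{-3}$.

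In the second case, $\SL_2(\F_5)$ is the commutator subgroup of $W$. It has two irreducible characters of degree two, which are conjugate over $\Q(\sqrt5)$ and are exchanged by the outer automorphisms. The character $\chi$ of $V$ is one of them, and $\chi(\sigma w)=\sigma\chi(w)$. Thus $\sigma$ is outer if and only if it moves $\sqrt5$.
\end{proof}

\begin{cor}\label{obstruction}
If $W'$ is one of the twelve groups of Th.~\ref{thmA}, then $X/T$ has no model.
\end{cor}

\begin{proof}
By Prs.~\ref{modeltoform} and \ref{traceform}, a model gives a rational form with $\tau(W)=\langle c\rangle m$ for some $m\in\Z$. Write $W=C\times W'$, where $C$ is the product of the cyclic factors. The group $\Gamma$ permutes the irreducible factors of $W$, and no two factors of $W'$ are isomorphic. Hence $\Gamma$ preserves $C$ and each factor of $W'$. As $|C|$ is odd, we have $\tau(C)\equiv1$ modulo $I$.

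If $W'$ is irreducible, then $\tau(W)\in I$ has signed discriminant $-3$ or $5$ by Pr.~\ref{discriminant}. This is impossible, as $\langle c\rangle m$ has signed discriminant $\pm1$ for even $m$.

If $W'$ has two factors, then $\tau(W)\in I^2$ has Clifford invariant $(-3,-3)$ or $(-3,5)$ by (W3). Both algebras are ramified at $3$. On the other hand, if $\langle c\rangle m$ lies in $I^2$, then $4$ divides $m$ and the Clifford invariant is a power of $(-1,-1)$. This algebra is split at $3$, a contradiction.
\end{proof}

\begin{remark}
In each case, the number $-3$ or $5$ is a square in the character field, and hence in $\Q_p$. The obstruction lives at the prime $3$ or $5$, although $p\geq7$ and $X/T$ is $p$-complete.
\end{remark}

\subsection{Integral trace forms}\label{sec22}

For the other groups we need some explicit rational forms. A reflection group of a given Shephard--Todd type exists over $\Q_p$ if and only if its character field embeds in $\Q_p$, and it is then unique up to conjugacy \cite{CE74}. To give a rational form, it therefore suffices to write down a $\Gamma$-stable matrix group of the right type with entries in $\Qbar\cap\Q_p$. In the next two constructions, $K=\Q(\sqrt{-3})$ is the character field, so it lies in $\Q_p$.

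\begin{construction}\label{eisenstein}
Let $\omega\in K$ be a primitive cube root of unity. For $a\in\Q^4$ nonzero, let $\pi_a$ be the orthogonal projection onto $a$, and consider the reflection $1+(\omega-1)\pi_a$. The reflections attached to the first two, three, or four of the vectors
\[(0,0,1,0),\qquad(1,1,1,0),\qquad(0,1,0,0),\qquad(1,-1,0,-1)\]
are the standard generators of $G_4$, $G_{25}$, or $G_{32}$, acting on the span of those vectors. Complex conjugation inverts each generator. This gives rational forms of these three groups on which $\Gamma$ acts through $\Gal(K/\Q)$.
\end{construction}

\begin{construction}\label{quaternion}
Choose integers $a,b$ such that $\delta=-(a^2+b^2)$ is a nonzero square modulo $p$. The matrices
\[i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j=\frac1{\sqrt\delta}\begin{pmatrix}a&b\\b&-a\end{pmatrix}\]
satisfy $i^2=j^2=-1$ and $ij=-ji$. The $24$ elements $\pm1$, $\pm i$, $\pm j$, $\pm ij$, and $\frac12(\pm1\pm i\pm j\pm ij)$ form a $\Gamma$-stable binary tetrahedral group $S$. The group $\mu_3\cdot S$ is $G_5$, so this gives a rational form of $G_5$.
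\end{construction}

\begin{prop}\label{integral}
Let $W$ be nonabelian of odd type, and suppose that $W'$ is not one of the twelve groups of Th.~\ref{thmA}. Then $W$ has a rational form with $\tau(W)\in4\Z$.
\end{prop}

\begin{proof}
Every irreducible factor has a rational form by Pr.~\ref{existence}, and $4\Z$ is an ideal by (W2). It is therefore enough to prove the claim for the product of some of the factors. By hypothesis, $W$ has a direct factor of one of the following kinds.

\emph{Three noncyclic irreducible groups.} The product of any rational forms has $\tau\in I^3=8\Z$.

\emph{Two groups from $G_{16}$, $G_{18}$, and $G_{20}$, possibly equal.} By Pr.~\ref{discriminant}, the product of any rational forms has Clifford invariant $(5,5)=(5,-1)$. This is trivial, as $5$ is a sum of two squares. Hence $\tau\in I^3$ again.

\emph{The group $G_5$.} In Con.~\ref{quaternion}, the $\Gamma$-set $S$ consists of four rational points and ten pairs conjugate over $\Q(\sqrt\delta)$. Both $2$ and $-2\delta$ are sums of two squares, so (W2) gives
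\[\tau(S)=4+10\langle2\rangle+10\langle2\delta\rangle=4.\]
Hence $\tau(G_5)=\tau(\mu_3)\tau(S)$ lies in $4\Z$.

\emph{The group $G_4\times G_4$, $G_{25}\times G_{25}$, or $G_{32}$.} Call this group $G$. Suppose that $G$ has a rational form on which $\Gamma$ acts through $\Gal(K/\Q)$, with $n$ rational elements. Then
\[\tau(G)=n+\tfrac12(|G|-n)\langle2,-6\rangle.\]
If $8$ divides $n$, the second term vanishes by (W2), and we are done.

If $G=G'\times G'$, take a $K$-linear reflection representation of $G'$ and let $V_0$ be its underlying $\Q$-vector space. Then $V_0\otimes K$ is the sum of this representation and its conjugate. The group $G$ acts factorwise, and $\Gal(K/\Q)$ exchanges the factors. Hence $n=|G'|$, which is $24$ or $648$.

If $G=G_{32}$, use Con.~\ref{eisenstein}. Complex conjugation inverts $\mu_3$. It acts on $\Sp_4(\F_3)$ by an outer involution, because the character of $V$ is not real on this group. Such an involution is conjugation by a similitude $g$ with multiplier $-1$ and $g^2=\pm1$. Its fixed subgroup is $\GL_2(\F_3)$ or $\SL_2(\F_9)$ accordingly, so $n$ is $48$ or $720$.
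\end{proof}

\section{From rational forms to manifolds}\label{sec3}

We now show that there are no further obstructions. The rational form supplies a $p$-local Poincar\'e space, to which surgery theory applies.

\subsection{A $p$-local flag variety}

\begin{prop}\label{localspace}
Let $V_0$ be a rational form of $W$. There is a simply connected $p$-local space $Y$ of finite type over $\Z_{(p)}$ with $Y^\wedge_p\simeq X/T$ and $H^{2\ast}(Y;\Q)\cong A^0$. It has torsion-free even cohomology and satisfies Poincar\'e duality over $\Z_{(p)}$ in dimension $2N$. If $N>0$, the Hurewicz map $\pi_{2N}\Sigma^\infty Y\to H_{2N}(Y;\Z_{(p)})$ is surjective.
\end{prop}

\begin{proof}
We use Sullivan's arithmetic square. Choose the $f_i$ in $\Q[V_0]$. By part 1 of Th.~\ref{known}, they identify the rationalisation of $BT\to BX$ with the lower row of the homotopy commutative square
\[\begin{tikzcd}
K(V_0,2)\ar[r,"(f_i)"]\ar[d]&\prod_iK(\Q,2d_i)\ar[d]\\
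K(V,2)\ar[r,"(f_i)"]&\prod_iK(\Q_p,2d_i).
\end{tikzcd}\]
Let $Y_0$ be the fibre of the upper row. Its cohomology is $A^0$, since the $f_i$ form a regular sequence. The square gives a map $Y_0\to(X/T)_\Q$ which induces isomorphisms $\pi_k(Y_0)\otimes\Q_p\cong\pi_k(X/T)\otimes\Q$.

Let $Y$ be the homotopy pullback of $Y_0\to(X/T)_\Q\leftarrow X/T$. The groups $\pi_k(X/T)$ are finitely generated over $\Z_p$, and $\Q_p=\Q+\Z_p$. Hence the Mayer--Vietoris sequence breaks into short exact sequences
\[0\to\pi_kY\to\pi_kY_0\oplus\pi_k(X/T)\to\pi_k(X/T)\otimes\Q\to0.\]
These show that $\pi_kY$ is a finitely generated $\Z_{(p)}$-module with rationalisation $\pi_kY_0$ and completion $\pi_k(X/T)$. Thus $Y_\Q\simeq Y_0$ and $Y^\wedge_p\simeq X/T$. The remaining assertions can be checked after $p$-completion, where they are parts 2 and 3 of Th.~\ref{known}.
\end{proof}

We will use the main theorem of simply connected surgery over $\Z_{(p)}$ in the following form; see \cite{And77,TW79}.

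\begin{theorem}\label{surgery}
Let $B$ be a simply connected space with finitely generated $\Z_{(p)}$-homology which satisfies Poincar\'e duality over $\Z_{(p)}$ in dimension $2N\geq6$. Let $f\colon M\to B$ be a normal map from a closed smooth manifold, for some stable vector bundle on $B$, such that $f_\ast[M]$ generates $H_{2N}(B;\Z_{(p)})$. Assume the following:
\begin{enumerate}
\item If $N$ is even, the intersection forms of $M$ and of $(B,f_\ast[M])$ agree in $\Witt(\Q)$.
\item If $N$ is odd and $p=2$, the Kervaire invariant of $f$ vanishes.
\end{enumerate}
Then $f$ is normally bordant to a $\Z_{(p)}$-homology equivalence from a simply connected manifold.
\end{theorem}

The two assumptions say that the obstruction in $L_{2N}(\Z_{(p)})$ vanishes. Indeed, this group injects into $\Witt(\Q)$ for even $N$. For odd $N$ it is zero unless $p=2$, when it is detected by the Arf invariant. Also note that $f$ factors through a finite simply connected complex with the same $\Z_{(p)}$-homology as $B$, so $B$ need not be finite.

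\subsection{Framed models}

\begin{prop}\label{framedmodel}
If $W$ contains a reflection of order two, then $X/T$ has a simply connected smooth model which is a framed boundary.
\end{prop}

\begin{proof}
If $N\leq2$, then $X/T$ is the completion of $S^2$ or $S^2\times S^2$, so assume $N\geq3$. By Pr.~\ref{existence}, there is a rational form with a rational reflection of order two. Let $Y$ be the space of Pr.~\ref{localspace}, and choose a class in $\pi_{2N}\Sigma^\infty Y$ whose Hurewicz image is a generator. By the Pontryagin--Thom construction, this class is represented by a framed manifold $M$ with a map $f\colon M\to Y$. As the class is reduced, $M$ is a framed boundary.

If $N$ is even, then $M$ has signature zero, and both forms in Th.~\ref{surgery} vanish by (W1) and Pr.~\ref{hyperbolic}. If $N$ is odd and $p=2$, then $H^N(Y;\F_2)=0$. The Kervaire invariant of $f$ is then that of the framed manifold $M$, which is zero. In all cases Th.~\ref{surgery} produces a simply connected model, and this model is framed bordant to $M$.
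\end{proof}

\subsection{Models with nonzero signature}

In odd type, Cor.~\ref{signature} forces a model to have nontrivial Pontryagin classes. We choose these one prime at a time.

\begin{prop}\label{signaturemodel}
Let $W$ be nonabelian of odd type, and suppose that it has a rational form with $\tau(W)\in4\Z$. Then $X/T$ has a simply connected smooth model.
\end{prop}

\begin{proof}
Write $n=2N$ and $\tau(W)=m$. By Cor.~\ref{signature}, $m$ is a positive divisor of $|W|$. Every $e_H$ is odd and divides $p-1$, so $p\geq7$, and the list in \S\ref{sec2} shows that $p\nmid|W|$. Let $Y$ be the space of Pr.~\ref{localspace}. Its cohomology is generated in degree two by Th.~\ref{known}. By Pr.~\ref{traceform} and (W2), we can choose a generator $\mu\in H_n(Y;\Z_{(p)})$ such that the intersection form of $(Y,t\mu)$ has class $m$ for every rational $t>0$.

\medskip\noindent\textbf{(Bundles at $p$)}
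Let $\Lambda\subseteq H^{4\ast}(Y;\Q)$ be the group of Hirzebruch $L$-classes of those $\xi\colon Y\to\BSO_{(p)}$ whose $p$-local spherical fibration is trivial. These $\xi$ have finite index in $[Y,\BSO_{(p)}]$, so $\log\Lambda$ is a full $\Z_{(p)}$-lattice in $\widetilde H^{4\ast}(Y;\Q)$. For such a $\xi$, the $p$-local Thom spectrum of $-\xi$ is that of the trivial bundle, in which $\mu$ is spherical. The signature theorem then shows that $\langle\lambda,\mu\rangle\in\Z_{(p)}$ for all $\lambda\in\Lambda$.

We claim that $\langle\lambda,\mu\rangle$ is a unit for some $\lambda\in\Lambda$. Write $Y$ as the localisation of a finite complex, and let $\eta$ be a complex line bundle on that complex with Chern class $x$. The squaring map $\eta\to\eta^{\otimes2}$ has fibrewise degree $2$, so the spherical fibration of $\eta^{\otimes2}-\eta$ is $p$-locally trivial. The $L$-class of this virtual bundle is
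\[\frac{2\tanh x}{\tanh2x}=1+\tanh^2x.\]
The $\Z_{(p)}$-span of $\Lambda$ is a ring, so it contains all products
\[\tanh^2x_1\cdots\tanh^2x_{N/2}=x_1^2\cdots x_{N/2}^2.\]
These span $H^n(Y;\Z_{(p)})$, because $p$ is odd and the cohomology is generated in degree two. Thus $\langle-,\mu\rangle$ cannot be divisible by $p$ on all of $\Lambda$, which proves the claim.

\medskip\noindent\textbf{(Approximation)}
Consider pairs $(\lambda,t)$, where $t\in\Q^\times$ and $\lambda=1+\lambda_1+\dots+\lambda_{N/2}$ with $\lambda_i\in H^{4i}(Y;\Q)$, subject to the equation
\begin{equation}\label{signatureequation}\langle\lambda_{N/2},t\mu\rangle=m.\end{equation}
This equation determines $\lambda_{N/2}$, so the free coordinates are $\lambda_1,\dots,\lambda_{N/2-1}$, and $t$. Let $[\lambda,t]\in\pi_n\MSO\otimes\Q$ be the element whose $L$-numbers are the values on $t\mu$ of the monomials in the $\lambda_i$. By (\ref{signatureequation}), it is a polynomial function of the free coordinates. We impose the following conditions:
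\begin{itemize}
\item At $p$, we have $\lambda\in\Lambda$ and $t\in\Z_{(p)}^\times$.
\item At each prime $\ell\neq p$, the element $[\lambda,t]$ lies in the image of $\pi_n\MSO\otimes\Z_{(\ell)}$.
\end{itemize}

Each condition is open in the topology of its prime, and each can be satisfied. At $p$, this follows from the claim above and the fact that $p\nmid m$. At $\ell\neq p$, choose $x\in H^2(Y;\Q)$ with $x^N\neq0$, take $\lambda=(x/\tanh x)^{N+1}$, and choose $t$ with $\langle x^N,t\mu\rangle=m$. Then (\ref{signatureequation}) holds and $[\lambda,t]=m[\CP^N]$.

For all but finitely many $\ell$, the condition at $\ell$ holds whenever the free coordinates are $\ell$-integral in a fixed basis. The Chinese remainder theorem therefore gives a pair $(\lambda,t)$ satisfying all of the conditions at once. After adding a highly divisible positive integer to $t$, we may assume that $t>0$.

\medskip\noindent\textbf{(The normal map)}
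Choose $\xi$ with trivial $p$-local spherical fibration and $L$-class $\lambda$, and form the homotopy pullback
\[\begin{tikzcd}
B\ar[r,"\nu"]\ar[d]&\BSO\ar[d]\\
Y\ar[r,"-\xi"]&\BSO_{(p)}.
\end{tikzcd}\]
The space $B$ is simply connected. The map $B\to Y$ is a $p$-local equivalence, and $\nu$ is a mod $\ell$ homology equivalence for every $\ell\neq p$. Let $B^\nu$ be the Thom spectrum, so that $\pi_nB^\nu\otimes\Q=H_n(Y;\Q)$.

We claim that $t\mu$ lies in the image of $\pi_nB^\nu$, which can be checked at each prime. At $p$, it holds because $\mu$ is spherical and $t$ is a unit. At $\ell\neq p$, we need the image of $t\mu$ in
\[\pi_n(B^\nu;\Q/\Z_{(\ell)})\cong\pi_n(\MSO;\Q/\Z_{(\ell)})\]
to vanish, and this is exactly the condition imposed on $[\lambda,t]$.

We obtain a normal map $f\colon M\to B$ with $f_\ast[M]=t\mu$. The signature of $M$ is $m$ by (\ref{signatureequation}), so the intersection forms of $M$ and $(B,t\mu)$ both have class $m$. Now apply Th.~\ref{surgery}.
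\end{proof}

\subsection{Proofs of the main theorems}\label{sec34}

One case has not yet been discussed.

\begin{lemma}\label{abelian}
If $W$ is abelian of odd type, then a product of complex projective spaces is a model of $X/T$.
\end{lemma}

\begin{proof}
By the classification, $X$ is a product of $p$-compact groups of rank one, so we may assume that $W$ is cyclic of order $e$. Then $X$ is a completed $(2e-1)$-sphere, and $BX$ is $(2e-1)$-connected. Hence the standard map $\CP^{e-1}\to BT$ lifts to $X/T$. As $H^\ast(X/T;\F_p)=\F_p[x]/x^e$, the lift is a mod $p$ homology equivalence.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thmA}]
The twelve groups are excluded by Cor.~\ref{obstruction}. For any other $W$, use Pr.~\ref{framedmodel} if $W$ is not of odd type, and Lm.~\ref{abelian} if it is abelian of odd type. In the remaining case, use Prs.~\ref{integral} and \ref{signaturemodel}.
\end{proof}

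\begin{proof}[Proof of Th.~\ref{thmB}]
Condition 1 implies condition 2 by Pr.~\ref{framedmodel}, and condition 2 implies condition 3. If condition 1 fails, then every model has nonzero signature by Cor.~\ref{signature}, so no model is an oriented boundary.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thmC}]
One direction is Lm.~\ref{abelian}. For the other, let $M$ be a K\"ahler model with K\"ahler class $\kappa$. By Pr.~\ref{modeltoform}, we may regard $H^\ast(M;\C)$ as the complex coinvariant algebra of $W$.

Let $z\in S^1$ act on $H^{a,b}(M)$ by $z^{a-b}$. This is an action by algebra automorphisms. By Lm.~\ref{volume} and the connectedness of $S^1$, it preserves every root line. Since $\kappa^N\neq0$, the same lemma shows that $\kappa$ is nonzero on every root. As $\kappa$ is fixed, every root is fixed. The roots span $H_2(M;\C)$ and the cohomology is generated in degree two, so the action is trivial. In other words, $H^{a,b}(M)=0$ for $a\neq b$.

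The Hodge index theorem now says that the signature of $M$ is
\[\sum_k(-1)^k\dim A_k=\prod_i\bigl(1-1+\dots+(-1)^{d_i-1}\bigr).\]
This is nonzero by Cor.~\ref{signature}, so every $d_i$ is odd. Hence $|W|$ is odd, and the list in \S\ref{sec2} shows that $W$ is a product of cyclic groups.
\end{proof}

\appendix
\section{Existence of rational forms}\label{appendix}

This appendix proves the following statement, which was used in \S\ref{sec2} and \S\ref{sec3}.

\begin{prop}\label{existence}
Every finite reflection group $W$ over $\Q_p$ has a rational form. If $W$ contains a reflection of order two, the form can be chosen so that one such reflection is rational.
\end{prop}

For most primitive groups, we extend a rational form from a parabolic subgroup. Centralisers, normalisers, and conjugates in $\GL(V)$ are taken over $\Qbar_p$.

\begin{lemma}\label{descent}
Let $W\subseteq\GL(V)$ be a primitive irreducible reflection group, let $P\subseteq W$ be a parabolic subgroup with $k$ conjugates in $W$, and let $V_0\subseteq V$ be a rational form of $P$. Assume the following:
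\begin{enumerate}
\item The centraliser $S$ of $P$ in $\GL(V)$ is a torus which is split over $\Q$, and the normaliser of $P$ is $S\cdot P$.
\item Every parabolic subgroup of $W$ which is conjugate to $P$ in $\GL(V)$, and which has $k$ conjugates in $W$, is conjugate to $P$ in $W$.
\end{enumerate}
Then $sV_0$ is a rational form of $W$ for some $s\in S(\Q_p)$. The rational elements of $P$ remain rational for this form.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of conjugates of $W$ in $\GL(V)$ which contain $P$ as a parabolic subgroup with $k$ conjugates. If $gWg^{-1}\in\mathcal O$, then condition 2 gives $w\in W$ such that $gw$ normalises $P$. By condition 1, $\mathcal O$ is therefore a single orbit of $S(\Qbar_p)$. Let $S'$ be the quotient of $S$ by the stabiliser of $W$. Closed subgroups of a split torus are defined over the base field, so $S'$ is a split torus over $\Q$.

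The conditions defining $\mathcal O$ are algebraic over $\Qbar$. Hence the members of $\mathcal O$ with algebraic entries form a torsor under $S'(\Qbar)$. The primitive groups are distinguished by their degrees and the orders of their reflections, so a Galois conjugate of such a group is conjugate to it in $\GL(V)$. As $P$ is $\Gamma$-stable, $\Gamma$ acts on this torsor. By Hilbert's Theorem 90, there is a $\Gamma$-stable member $W_0\in\mathcal O$.

Write $W=u\cdot W_0$ with $u\in S'(\Qbar_p)$. Both groups are stable under $\Gal(\Qbar_p/\Q_p)$, so $u\in S'(\Q_p)$. The image of $S(\Q_p)$ is open in $S'(\Q_p)$ and $S'(\Q)$ is dense. We can thus write $u=su_0$ with $s\in S(\Q_p)$ and $u_0\in S'(\Q)$. Then $s^{-1}Ws=u_0\cdot W_0$ has rational form $V_0$, so $W$ has rational form $sV_0$. The last assertion holds because $s$ centralises $P$.
\end{proof}

\begin{proof}[Proof of Pr.~\ref{existence}]
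We may assume that $W$ is irreducible, and we go through the classification \cite{CE74,LT09}. There is nothing to prove for the Weyl groups of Lie groups.

\medskip\noindent\textbf{(The infinite family)}
If $W$ is cyclic of order $m$, or is a group $G(m,e,r)$ with $r\geq2$ which is not dihedral, then $\mu_m\subseteq\Q_p$. The usual group of monomial matrices is $\Gamma$-stable, and for $r\geq2$ it contains a transposition.

If $W$ is dihedral of order $2m$ with $m\geq3$, let $\zeta$ be a primitive $m$th root of unity. Then $c=\frac12(\zeta+\zeta^{-1})$ lies in $\Q_p$. Choose $D\in\Q^\times$ such that $c^2-1=Db^2$ for some $b\in\Q_p$. The matrices
\[\begin{pmatrix}c&Db\\b&c\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}\]
generate a copy of $W$. It is $\Gamma$-stable, because the first matrix generates the $m$-torsion in the special orthogonal group of $x^2-Dy^2$, and the second is rational.

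\medskip\noindent\textbf{(Explicit primitive groups)}
The groups $G_4$, $G_5$, $G_{25}$, and $G_{32}$ are covered by Cons.~\ref{eisenstein} and \ref{quaternion}. The form of $G_{25}$ is also a form of $G_{26}=\{\pm1\}\times G_{25}$. Here $\Gamma$ acts through a group of order two, so it fixes one of the nine reflections of order two.

\medskip\noindent\textbf{(The groups $G_6,\dots,G_{22}$)}
Let $P$ be the pointwise stabiliser of a reflecting line, chosen of even order if possible, and let $V_0$ be spanned by an eigenbasis of $P$. Condition 1 of Lm.~\ref{descent} holds, with $S$ the diagonal torus. The orbits of reflecting lines are among the three exceptional orbits of a tetrahedral, octahedral, or icosahedral group on the projective line. Their sizes are $(4,4,6)$, $(6,8,12)$, or $(12,20,30)$. For the tetrahedral groups $G_6$ and $G_7$, our line lies in the orbit of size $6$. Hence condition 2 holds in all cases. If $P$ has even order, it contains the rational reflection $\mathrm{diag}(1,-1)$.

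\medskip\noindent\textbf{(The remaining groups)}
Take $P$ to be a parabolic subgroup of corank one, of the following type:
\[\begin{array}{c|cccccccc}
W&G_{23}&G_{24}&G_{27}&G_{29}&G_{30}&G_{31}&G_{33}&G_{34}\\\hline
P&A_2&A_2&I_2(5)&B_3&A_3&A_3&A_4&D_5
\end{array}\]
In each case the parabolic subgroups of this type form a single conjugacy class \cite[App.~C]{OT92}, which gives condition 2 of Lm.~\ref{descent}. The space $V$ is the sum of the reflection representation of $P$ and a trivial line. By the cases already treated, there is a rational form of $P$ which respects this decomposition and has a rational reflection of order two. The centraliser $S$ is then a split torus of rank two. Each listed group $P$ is normalised in its reflection representation only by scalar multiples of its own elements, which gives condition 1. Now apply Lm.~\ref{descent}.
\end{proof}

\end{document}
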